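# Generalized gradient approximations of higher order: comparison with the variational principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian and higher derivatives of the density have long been proposed as a cure for two defects of the generalized gradient approximation (GGA): the divergence of the potential at nuclei, and the impossibility of combining a $-1/r$ exchange potential with a $-1/2r$ exchange energy per electron. We prove that the variational principle removes this extra freedom. For a functional of any finite order with a non-positive energy density, the Kohn-Sham ground-state energy and its basis-set limit are exactly those of a GGA, obtained by minimizing the energy density over all second and higher derivatives. For functionals of the Laplacian, the condition $E_{\rm xc}\le0$ suffices: the energy is either unbounded below or that of a GGA. In a state that minimizes the energy, the potential has the GGA form and both defects return. The Becke-Roussel functional, SCAN-L and the uniform electron gas serve as examples. We also show that the Levy-Perdew convexity constraint fails at every order.

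## 1. INTRODUCTION

In Kohn-Sham density functional theory [1], the ground-state energy is the minimum over orbitals of a functional in which only the exchange-correlation energy has to be approximated. The simplest approximations have the form

$$E_{\rm xc}[\rho]=\int e(\rho,\nabla\rho,D^2\rho,\dots,D^m\rho)\,d\mathbf r, \tag{1}$$

where $D^j\rho$ is the tensor of $j$-th derivatives of the density. The case $m=0$ is the local density approximation (LDA). We reserve the name GGA for $m=1$.

Filippi, Gonze and Umrigar [2] compared GGA potentials with accurate ones for harmonium and the He, Be and Ne atoms, and traced two failures to the functional form itself. First, the potential diverges at nuclei [3]. Second, as found by Engel *et al.* [4], the exchange potential $v_{\rm x}$ and the exchange energy per electron $\epsilon_{\rm x}$ cannot both have their exact tails, $-1/r$ and $-1/2r$. They observed that a suitable dependence on $\nabla^2\rho$ removes both failures, but left open whether such functionals would be flexible enough in other respects. They also expected every gradient functional to violate the convexity constraint of Levy and Perdew [5].

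Higher derivatives have been pursued ever since. Jemmer and Knowles [6] gave a Laplacian-dependent exchange functional with the correct short and long-distance behavior. Cancio and co-workers [7] built functionals whose potentials are finite at nuclei. Replacing the kinetic energy density in a meta-GGA by a function of $\nabla^2\rho$ [8] led to SCAN-L [9] and OFR2 [10], and functionals of the full Hessian are now used self-consistently [11]. Oscillating potentials, rough densities and slow convergence have been reported for Laplacian functionals and treated by smoothing [7,10,12]. The existence of minimizers has been studied for LDA and GGA [13]. To our knowledge, it has not been determined what the minimum of the energy is when $m\ge2$.

We determine it here. A density ripple of wave vector $k$ and amplitude $k^{-2}$ changes $\nabla^2\rho$ by a finite amount, while its cost in kinetic energy vanishes as $k\to\infty$. The higher derivatives can therefore adjust freely to lower the energy, and what remains is a GGA. The two obstructions of Ref. [2] thus extend to all orders once the density is required to minimize the energy.

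The mechanism is that of relaxation in the calculus of variations [14]. Our constructions adapt Moser's change of variables [15] and the local polynomial corrections used in Alberti's Lusin-type theorem [16]. Instabilities of a different origin are known for nonlocal kinetic energy functionals [17] and nuclear energy functionals [18].

The paper is organized as follows. Sec. 2 fixes the definitions. In Sec. 3, we prove the reduction to a GGA at all orders, and in Sec. 4 we remove the pointwise assumption on $e$ for functionals of the Laplacian. The exchange potential is treated in Sec. 5 and the convexity constraint in Sec. 6. In Sec. 7, we apply the results to existing functionals, whose forms are listed in Appendix A. Sec. 8 discusses limitations and prospects.

## 2. THEORETICAL BACKGROUND

We use atomic units and take the spin polarization to be zero. A *state* $\Phi$ is a set of $N$ orthonormal spin-orbitals $\psi_i\in H^1(\mathbb R^3)$, with

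$$\rho=\sum_i|\psi_i|^2,\qquad \tau=\tfrac12\sum_i|\nabla\psi_i|^2 .$$

We require the orbitals to be smooth, and $\rho$ positive, on an open set $\Omega$ outside which $\rho$ vanishes almost everywhere. Nuclear cusps and nodes are therefore allowed.

It costs nothing to let $e$ depend on $\tau$ as well. With $y=(\rho,\nabla\rho,\tau)$ and $A=(D^2\rho,\dots,D^m\rho)$, the energy is

$$E[\Phi]=\int\tau\,d\mathbf r+\int\rho\,v_{\rm ext}\,d\mathbf r+E_{\rm H}[\rho]+\int_\Omega e(y;A)\,d\mathbf r. \tag{2}$$

Here $E_{\rm H}$ is the Hartree energy, $v_{\rm ext}$ is locally integrable, and $e$ is continuous for $\rho>0$. We admit the states for which $\rho|v_{\rm ext}|$ and the positive part of $e$ are integrable, and assume that there is at least one. The ground-state energy is $E_0=\inf E[\Phi]$, which may be $-\infty$.

We write $\Phi_n\to\Phi$ when the orbitals of $\Phi_n$ equal those of $\Phi$ outside a fixed compact subset of $\Omega$ and converge to them in $C^1$ on that subset. The first three terms of Eq. (2) are continuous under this convergence. A state of finite energy is *stable* if there is no sequence $\Phi_n\to\Phi$ with $E[\Phi_n]<E[\Phi]$ for all $n$. Every ground state is stable, and so is every local minimum in the $H^1$ norm.

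The *envelope* of $e$ is

$$e_*(y)=\inf_A e(y;A). \tag{3}$$

It is upper semicontinuous and may equal $-\infty$. We denote by $E_*$ the energy (2) with $e_*$ in place of $e$. If $e$ does not contain $\tau$, then $E_*$ is a GGA. For example, an exchange functional of the Laplacian is usually written

$$e=A_{\rm x}\rho^{4/3}F(s,q),\qquad s=\frac{|\nabla\rho|}{2k_F\rho},\qquad q=\frac{\nabla^2\rho}{4k_F^2\rho}, \tag{4}$$

with $k_F=(3\pi^2\rho)^{1/3}$ and $A_{\rm x}=-\frac34(3/\pi)^{1/3}$. Its envelope has the enhancement factor $F_*(s)=\sup_qF(s,q)$.

Our basic assumption is one-sided:

**(H)** $e(y;A)$ is bounded above, uniformly in $A$, when $y$ ranges over a compact set on which $\rho>0$.

This holds whenever $e\le0$, and in particular for every non-negative enhancement factor.

## 3. REDUCTION TO FIRST DERIVATIVES

### 3.1. Changing the density locally

We first show that a local change of the density can be made without losing orthonormality.

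**Lemma 1.** *Let $Q\subset\Omega$ be a closed cube. Let $f$ be smooth and supported in its interior, with $\int f=0$ and $\rho+f>0$ on $Q$. There is a state $\Phi_f$ of density $\rho+f$ that equals $\Phi$ outside $Q$. Its orbitals stay bounded in $C^1(Q)$ as long as $\|f\|_{C^1}$ and $1/(\rho+f)$ stay bounded, and $\Phi_f\to\Phi$ when $\|f\|_{C^1}\to0$.*

*Proof.* Choose smooth functions $\zeta_j(x_j)$ of unit integral, supported inside the three edges of $Q$. Set $f_0=f$ and, for $j=1,2,3$,

$$f_j=\zeta_j(x_j)\int f_{j-1}\,dx_j,\qquad V_j=\int_{-\infty}^{x_j}(f_{j-1}-f_j)\,dx_j .$$

Since $f_3=0$, we have $\nabla\cdot\mathbf V=f$. The field $\mathbf V$ is supported inside $Q$, and $\|\mathbf V\|_{C^1}\le C_Q\|f\|_{C^1}$.

The densities $\rho+tf$, $0\le t\le1$, obey the continuity equation with velocity $-\mathbf V/(\rho+tf)$. The inverse $T$ of the flow map at $t=1$ therefore satisfies $\rho(T\mathbf r)\det DT=\rho(\mathbf r)+f(\mathbf r)$. We define

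$$\psi_i^f(\mathbf r)=\psi_i(T\mathbf r)\sqrt{\det DT}=\sqrt{\rho(\mathbf r)+f(\mathbf r)}\;\frac{\psi_i}{\sqrt\rho}(T\mathbf r). \tag{5}$$

The first form shows that the orbitals are orthonormal, and the second that their density is $\rho+f$. By Gronwall's inequality, $\|T-{\rm id}\|_{C^1}$ is bounded in terms of the $C^1$ norm of the velocity and tends to zero with it. The second form in Eq. (5) then gives the remaining assertions. ∎

### 3.2. Prescribing the higher derivatives

**Lemma 2.** *Assume (H). For every closed cube $Q\subset\Omega$ there are states $\Phi_n\to\Phi$, equal to $\Phi$ outside $Q$, such that*

$$\limsup_n\int_Qe[\Phi_n]\,d\mathbf r\le\int_Qe_*(y)\,d\mathbf r. \tag{6}$$

*Proof.* Take a countable dense set of values $A^1,A^2,\dots$ and put $e_M(y)=\min_{i\le M}e(y;A^i)$. The functions $e_M$ are continuous and decrease to $e_*$, so $\int_Qe_M$ decreases to $\int_Qe_*$.

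Fix $M$ and $\eta\in(0,1)$. Divide $Q$ into cubes of side $\ell$ with centers $\mathbf r_a$. For each $a$, choose among $A^1,\dots,A^M$ a value $(A_{a,2},\dots,A_{a,m})$ that attains $e_M(y(\mathbf r_a))$, and form the polynomial

$$p_a(\mathbf r)=\sum_{j=2}^m\frac1{j!}\left[A_{a,j}-D^j\rho(\mathbf r_a)\right]\cdot(\mathbf r-\mathbf r_a)^{\otimes j}.$$

Its coefficients are bounded independently of $\ell$. Let $\chi$ be a smooth cutoff supported inside the centered unit cube and equal to 1 on a concentric cube of volume $1-\eta$. Let $\zeta$ be a fixed smooth function of unit integral supported inside $Q$. Define

$$f_\ell(\mathbf r)=\sum_a\chi\!\left(\frac{\mathbf r-\mathbf r_a}{\ell}\right)p_a(\mathbf r)-c_\ell\,\zeta(\mathbf r), \tag{7}$$

with $c_\ell$ chosen so that $\int f_\ell=0$.

On its own cube, $p_a=O(\ell^2)$ and $\nabla p_a=O(\ell)$. Hence $c_\ell=O(\ell^2)$ and $\|f_\ell\|_{C^1}=O(\ell)$. By Lemma 1, $\Phi_{f_\ell}\to\Phi$, and the variables $y$ converge uniformly on $Q$.

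On the inner cubes, where the cutoff equals 1,

$$D^j(\rho+f_\ell)=A_{a,j}+O(\ell),\qquad 2\le j\le m .$$

There the energy density equals $e_M(y)+o(1)$ uniformly. On the remaining volume $\eta|Q|$ the higher derivatives may be very large, but (H) bounds the energy density above by a constant $C$ independent of $\ell$ and $\eta$. Therefore

$$\limsup_{\ell\to0}\int_Qe[\Phi_{f_\ell}]\le\int_Qe_M(y)+\eta|Q|\max_Q|C-e_M(y)| .$$

We let $\eta\to0$, then $M\to\infty$, and take a diagonal sequence. ∎

### 3.3. The ground-state energy

**Theorem 1.** *Let $e$ be of any finite order and satisfy (H).*

*(a) $E_0=\inf E_*[\Phi]$.*

*(b) In a stable state, $e(y;A)=e_*(y)$ at every point of $\Omega$. If $E_0$ is finite, the ground states of $E$ are exactly those ground states of $E_*$ that satisfy this identity.*

*(c) Suppose that $e\le0$ and $v_{\rm ext}\in L^{3/2}+L^\infty$. Then $E_0$ is also the infimum of $E_*$ over all $H^1$ orbitals. Let $\mathcal V_n$ be spaces of smooth $H^1$ functions such that every $C_c^\infty$ function is the $H^{m+2}$ limit of a sequence $u_n\in\mathcal V_n$. Then the infimum of $E$ over orbitals in $\mathcal V_n$ tends to $E_0$.*

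*Proof.* (a) Since $e\ge e_*$, we have $E_0\ge\inf E_*$. Conversely, let $E[\Phi]$ be finite, there being nothing to prove otherwise. Apply Lemma 2 in finitely many cubes with disjoint interiors and union $D\subset\Omega$. This gives

$$\limsup_nE[\Phi_n]\le E[\Phi]-\int_D(e-e_*)\,d\mathbf r. \tag{8}$$

Letting $D$ increase to $\Omega$ gives $E_0\le E_*[\Phi]$ by monotone convergence.

(b) The function $e-e_*\ge0$ is lower semicontinuous in $\mathbf r$. If it is positive at one point, it is positive on a cube, and Eq. (8) contradicts stability. The second statement follows from the first and from (a).

(c) If orbitals converge in $H^1$, the first three terms of Eq. (2) converge, and $y$ converges almost everywhere along a subsequence. Since $e_*$ is non-positive and upper semicontinuous, Fatou's lemma shows that $E_*$ is upper semicontinuous in $H^1$. Its infimum over $H^1$ is therefore approached by $C_c^\infty$ orbitals. Lemma 2 preserves this class, so the same value is approached by $E$ on $C_c^\infty$ orbitals, and it equals $E_0$.

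Now approximate such orbitals from $\mathcal V_n$ and orthonormalize. Convergence in $H^{m+2}$ implies uniform convergence of $y$ and $A$, so Fatou's lemma applies to $E$ itself. The upper limit of the infima over $\mathcal V_n$ is thus at most $E_0$, and each of them is at least $E_0$. ∎

Part (b) is very restrictive. In addition to the Kohn-Sham equations, a stable density must have, at every point, higher derivatives that minimize $e$.

## 4. FUNCTIONALS OF THE LAPLACIAN IN AN ARBITRARY GAUGE

The energy density is not unique, and adding a total divergence can destroy (H). For functionals $e(\rho,P,L)$ of $\rho$, $P=|\nabla\rho|$ and $L=\nabla^2\rho$, the class considered in Ref. [2], we can replace (H) by a property of the exact energy.

**Theorem 2.** *Let $e(\rho,P,L)$ be continuous. Suppose that $E_{\rm xc}\le0$ for all $N$-electron states and that $E_0>-\infty$ for one external potential. Then*

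$$e(\rho,P,L)=\tilde e(\rho,P,L)+b(\rho)L, \tag{9}$$

*where $b$ is locally Lipschitz, and $\tilde e$ is continuous and bounded in $L$, uniformly for $(\rho,P)$ in compact sets. Parts (a) and (b) of Theorem 1 hold with $e_*$ replaced by $\tilde e_*(\rho,P)+b(\rho)\nabla^2\rho$.*

The term $b(\rho)\nabla^2\rho$ differs from $-b'(\rho)|\nabla\rho|^2$ by a total divergence. The reduced functional is therefore a GGA in the same sense as the Lee-Yang-Parr functional [19]. The proof occupies the rest of this section.

### 4.1. A uniform bound

For each $K\ge2$, we claim that there are a cube $Q_0$ and a constant $M$ such that

$$\left|\int_{Q_0}e(a+u,|\nabla u|,\nabla^2u)\,d\mathbf r\right|\le M \tag{10}$$

for all constants $a\in[1/K,K]$ and all $u\in C_c^\infty(Q_0)$ with $|\nabla u|\le K$.

Fix a state and a cube $Q\subset\Omega$. Take a small cube $Q_0$ inside $Q$, and a cutoff $0\le\chi\le1$ equal to 1 near $Q_0$ and supported in the doubled cube. Let $\zeta$ be a fixed function of unit integral supported elsewhere in $Q$. Consider the densities

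$$(1-\chi)\rho+\chi a+u-c\,\zeta,$$

with $c$ fixed by normalization. If $Q_0$ is small enough, then $|u|\le1/2K$, $c$ is small, and these densities are bounded away from zero on $Q$. They are bounded in $C^1(Q)$ and in $C^2(Q\setminus Q_0)$.

Lemma 1 realizes them by states for which the first three terms of Eq. (2) are bounded. Since $E\ge E_0$ and $E_{\rm xc}\le0$, their exchange-correlation energies are bounded too. The contribution from outside $Q_0$ is also bounded, and Eq. (10) follows.

### 4.2. Dependence on the Laplacian

Fix $a\in[1/K,K]$, $0\le P\le K/2$ and $L_1>0>L_2$. Let $z$ be smooth and periodic, with $|z'|\le1$ and with $z'=\pm1$ on intervals that fill $3/4$ of a period. Let $0\le\chi_0\le1$ be a cutoff in $Q_0$ equal to 1 on a cube of volume $\frac34|Q_0|$. For small $\delta$, the function

$$u_0=P\delta\,\chi_0(\mathbf r)\,z(x_1/\delta) \tag{11}$$

satisfies $|\nabla u_0|<K$. It is locally affine with slope $P$ on an open set $D$ of volume at least $|Q_0|/2$.

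We add to it $u_1=k^{-2}\chi_1(\mathbf r)W(kx_1)$, where $\chi_1\in C_c^\infty(D)$, $0\le\chi_1\le1$, and $W$ is smooth and periodic with $L_2\le W''\le L_1$. Then

$$\nabla u_1=O(1/k),\qquad\nabla^2u_1=\chi_1W''(kx_1)+O(1/k).$$

For large $k$, both $u_0$ and $u_0+u_1$ obey Eq. (10). They differ only in $D$, so their integrals over $D$ differ by at most $2M$.

We take three limits in this bound. First $k\to\infty$, which averages over the period of $W$. Next $\chi_1\to1$ on $D$, while $W''$ tends to the step function of zero mean with values $L_1$ and $L_2$. Finally $\delta\to0$. With $\bar e(L)=e(a,P,L)-e(a,P,0)$ and $C=4M/|Q_0|$, the result is

$$\frac{\big|\,|L_2|\,\bar e(L_1)+L_1\,\bar e(L_2)\big|}{L_1+|L_2|}\le C,$$

or equivalently

$$\left|\frac{\bar e(L_1)}{L_1}-\frac{\bar e(L_2)}{L_2}\right|\le C\left(\frac1{L_1}+\frac1{|L_2|}\right). \tag{12}$$

By Cauchy's criterion, $\bar e(L)/L$ has a common limit $b(a,P)$ as $L\to\pm\infty$. Letting one of $L_1,L_2$ diverge in Eq. (12) gives $|\bar e(L)-bL|\le C$ for all $L$. The limit is uniform in $a$ and $P$, so $b$ is continuous. Since $K$ is arbitrary, $\tilde e=e-bL$ has the stated boundedness.

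### 4.3. The coefficient of the Laplacian

Because $\tilde e$ is bounded, Eq. (10) also holds, with a new constant $M$, for

$$I[u]=\int_{Q_0}b(a+u,|\nabla u|)\,\nabla^2u\,d\mathbf r .$$

We first show that $b$ does not depend on $P$. Take $\xi\in C_c^\infty(0,1)$ with $|\xi|\le K$. Let $\varphi$ be the radial function on the unit ball with $\varphi'=\xi$ and $\varphi(1)=0$. Place copies $\ell\varphi(|\mathbf r-\mathbf r_j|/\ell)$ in $n$ disjoint balls in $Q_0$, with $n$ of order $\ell^{-3}$. For their sum,

$$I=n\ell^2\int_{r<1}b(a+\ell\varphi,|\nabla\varphi|)\,\nabla^2\varphi\,d\mathbf r .$$

As $\ell\to0$, $n\ell^2$ diverges, so the integral must tend to zero. Put $\mathcal B(\xi)=\int_0^\xi b(a,|t|)\,dt$. An integration by parts gives

$$0=\int_0^1b(a,|\xi|)(r^2\xi'+2r\xi)\,dr=\int_0^12r\left[\xi\,b(a,|\xi|)-\mathcal B(\xi)\right]dr. \tag{13}$$

Letting $\xi$ tend boundedly to a constant $P>0$ on $(0,1)$, we find $P\mathcal B'(P)=\mathcal B(P)$. Thus $\mathcal B$ is linear and $b=b(a)$.

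Next we show that $b$ is locally Lipschitz. The bound on $I$ survives averaging over $a$. For $a$ inside the interval $(1/K,K)$ it therefore holds for the mollified functions $b_\varepsilon$, for which

$$I[u]=-\int b_\varepsilon'(a+u)|\nabla u|^2\,d\mathbf r .$$

Inserting Eq. (11) with $P=1$ and letting $\delta\to0$ gives $|b_\varepsilon'(a)|\le2M/|Q_0|$, independently of $\varepsilon$. This proves Eq. (9).

Finally, let $\Phi_n\to\Phi$ and $\rho_n=\rho+f_n$. The change in the integral of the last term of Eq. (9) is

$$\int\left[b(\rho_n)-b(\rho)\right]\nabla^2\rho\,d\mathbf r-\int\nabla[b(\rho_n)]\cdot\nabla f_n\,d\mathbf r .$$

It tends to zero because $b$ is locally Lipschitz and $f_n\to0$ in $C^1$. Since $\tilde e$ satisfies (H), Eq. (8) holds with $\tilde e-\tilde e_*$ in place of $e-e_*$. The proofs of Theorem 1(a) and (b) then apply unchanged. ∎

## 5. THE EXCHANGE POTENTIAL AT SHORT AND LONG DISTANCES

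Let $e=e_{\rm x}+e_{\rm c}$, where $e_{\rm c}$ is zero, an LDA or a GGA. Let $e_{\rm x}$ be independent of $\tau$, invariant under rotations, and $C^2$ near the values taken by the density and its derivatives. As required by uniform scaling, we suppose that $e_{\rm x}$ is multiplied by $\lambda^4$ when each $D^j\rho$, $j\ge0$, is multiplied by $\lambda^{3+j}$.

We assume either (H), at any order, or the hypotheses of Theorem 2. In the second case, scaling forces $b=c\rho^{-1/3}$. In both cases, therefore,

$$e_{\rm x}=\hat e+c\,\nabla\cdot(\rho^{-1/3}\nabla\rho), \tag{14}$$

where $\hat e$ satisfies (H) and has the same symmetries as $e_{\rm x}$. In the first case $c=0$. The last term does not contribute to the potential.

In a stable state, the higher derivatives minimize $\hat e$ at every point. Hence $\partial\hat e/\partial A$ vanishes identically on $\Omega$, and the functional derivative reduces to the GGA form

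$$v_{\rm x}=\hat e_\rho-\nabla\cdot\mathbf w,\qquad\hat e_\rho=\frac{\partial\hat e}{\partial\rho},\qquad\mathbf w=\frac{\partial\hat e}{\partial\nabla\rho}. \tag{15}$$

Moreover, $\hat e-\hat e_*\ge0$ vanishes along the density. Wherever $\hat e_*$ is differentiable, $\hat e_\rho$ and $\mathbf w$ are therefore its derivatives, and $v_{\rm x}$ is the potential of the GGA $\hat e_*$.

### 5.1. Short distances

We say that $\rho$ has a cusp at the origin if, as $r\to0$, $\rho\to\rho_0>0$ and $\nabla\rho=-P_0\hat{\mathbf r}+o(1)$ with $P_0>0$.

**Theorem 3.** *Let a stable state have a cusp, and let $\hat e_*(\rho,P)$ be $C^1$ near $(\rho_0,P_0)$. Put $g=\partial\hat e_*/\partial P$ at that point. Then, as $R\to0$,*

$$\int_{R<r<2R}\left(v_{\rm x}-\frac{2g}{r}\right)d\mathbf r=o(R^2). \tag{16}$$

*The potential is thus unbounded unless $g=0$, exactly as for a GGA.*

*Proof.* Near the origin, $\hat e_\rho$ is bounded and $\mathbf w=-g\hat{\mathbf r}+o(1)$. By Eq. (15) and the divergence theorem, the integral of $v_{\rm x}$ over the shell is $12\pi gR^2+o(R^2)$. The integral of $2g/r$ is $12\pi gR^2$. ∎

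Scaling was not used in this argument, so it applies equally to a correlation functional that satisfies (H).

### 5.2. Long distances

We do not assume spherical symmetry. Consider a curve of steepest descent of $\rho$ that runs to infinity in $\Omega$, with tangent $\boldsymbol\nu=-\nabla\rho/|\nabla\rho|$. A prime denotes the derivative with respect to arc length. Put $\kappa=-\rho'/\rho$ and $h=\nabla\cdot\boldsymbol\nu$. We call the tail *regular* if, along the curve,

$$\kappa r\to\infty,\qquad h/\kappa\to0,\qquad\kappa'/\kappa^2\to0. \tag{17}$$

For a spherical density $h=2/r$. Exponential tails, as in atoms, and Gaussian tails, as in harmonium, are both regular.

**Theorem 4.** *In a stable state with a regular tail, suppose that $r\epsilon_{\rm x}=re_{\rm x}/\rho$ is bounded and that $rv_{\rm x}$ has a finite limit $-\gamma$ along the curve. Then $\gamma=0$. In particular, $v_{\rm x}\sim-1/r$ and $\epsilon_{\rm x}\sim-1/2r$ cannot both hold.*

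*Proof.* Since $\partial\hat e/\partial A=0$, rotational invariance makes $\mathbf w$ parallel to $\nabla\rho$, and we write $\mathbf w=w\boldsymbol\nu$. Equation (15), the chain rule and the scaling law give, respectively,

$$v_{\rm x}=\hat e_\rho-w'-hw,\qquad\hat e'=\hat e_\rho\rho'+w\rho'',\qquad3\rho\hat e_\rho+4\rho'w=4\hat e. \tag{18}$$

For $G=\hat e-\rho'w$, these relations imply

$$G'=\rho'(v_{\rm x}+hw),\qquad\hat e_\rho=\frac{4G}{3\rho}.$$

We use $t=-\ln\rho$ as the variable. By Eq. (17), $t\to\infty$, and $\ln r$ and $\ln\kappa$ are $o(t)$. Define $Y=rG/\rho$ and $Z=-r\kappa w$, so that $Y+Z=r\hat e/\rho$. Differentiation gives

$$\frac{dY}{dt}=Y-rv_{\rm x}+\frac{r'}{\kappa r}Y+\frac h\kappa Z,$$

$$\frac{dZ}{dt}=-\frac43Y+rv_{\rm x}+\left(\frac{r'}{\kappa r}+\frac{\kappa'}{\kappa^2}-\frac h\kappa\right)Z .$$

In terms of $X=Y+\gamma$ and $S=Z+\frac43Y$, and since $|r'|\le1$,

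$$\frac{dX}{dt}=X+o(1)(1+|X|+|S|),\qquad\frac{dS}{dt}=\frac\gamma3+o(1)(1+|X|+|S|), \tag{19}$$

$$\frac{r\hat e}{\rho}=S-\frac{X-\gamma}3. \tag{20}$$

Only two growth rates are possible. Put $R=(t^2+S^2)^{1/2}$ and $\theta=|X|/(|X|+R)$. Then $dR/dt=o(1)(R+|X|)$, and wherever $X\ne0$,

$$\frac{d\theta}{dt}=\theta(1-\theta)+o(1).$$

Hence $\theta$ tends to 0 or to 1. If $\theta\to1$, Eqs. (19) and (20) give $|r\hat e/\rho|=\exp[t+o(t)]$. If $\theta\to0$, then $R$, $|X|$ and $|r\hat e/\rho|$ are at most $\exp[o(t)]$.

On the other hand,

$$\nabla\cdot(\rho^{-1/3}\nabla\rho)=\rho^{2/3}\left(\tfrac23\kappa^2-\kappa'-h\kappa\right).$$

If $c\neq0$, Eq. (14) and the boundedness of $r\epsilon_{\rm x}$ would give $|r\hat e/\rho|=\exp[t/3+o(t)]$, which fits neither case. Therefore $c=0$, $r\hat e/\rho$ is bounded, and $\theta\to0$.

Equation (20) now gives $|S|\le{\rm const}+|X|/3$, so that $dX/dt=X+o(1)(1+|X|)$. Unless $X\to0$, this forces $|X|=\exp[t+o(t)]$, which has been excluded. Thus $X\to0$ and $S$ is bounded. Since then $dS/dt\to\gamma/3$, we conclude that $\gamma=0$. ∎

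There is no conflict with Refs. [2,6], where the asymptotic conditions are imposed on a given density. Under our hypotheses, a state whose tail satisfies both conditions cannot be a minimum of the energy.

## 6. THE CONVEXITY CONSTRAINT

Let $\rho_\lambda(\mathbf r)=\lambda^3\rho(\lambda\mathbf r)$ and $B[\rho]=\lim_{\lambda\to0}E_{\rm xc}[\rho_\lambda]/\lambda$. The constraint of Levy and Perdew [5] states that $B+E_{\rm H}$ is convex at fixed electron number. It is known to fail for the LDA and the Perdew-Wang '91 GGA.

**Theorem 5.** *Let $B$ have the form (1), of any order, with a non-positive integrand. Suppose that the integrand equals $-c_0\rho^{4/3}$, with $c_0>0$, wherever the density is locally constant. Then $B+E_{\rm H}$ is not convex.*

*Proof.* Take a density with finite $B$ that equals a constant $a$ on a cube $Q$ centered at the origin. Let $u=\delta\,\chi(\mathbf r)\,\omega(kx_1)$, with $0<\delta<a$. Here $0\le\chi\le1$ is an even cutoff in $Q$, and $\omega$ is smooth, odd and periodic with $|\omega|\le1$. Then $\int u=0$.

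Given $\eta>0$, we can choose $\chi$ and $\omega$ so that, for large $k$, $u$ is locally equal to $\pm\delta$ on a fraction at least $1-\eta$ of $Q$. Dropping the non-positive contribution of the remainder of $Q$, we obtain

$$\frac12\sum_\pm(B+E_{\rm H})[\rho\pm u]-(B+E_{\rm H})[\rho]\le c_0|Q|\left\{a^{4/3}-\frac{1-\eta}2\sum_\pm(a\pm\delta)^{4/3}\right\}+E_{\rm H}[u].$$

For small $\eta$ the term in braces is negative, by the strict convexity of $a^{4/3}$. Since $E_{\rm H}[u]\to0$ as $k\to\infty$, the left side is negative for large $k$. ∎

This confirms the expectation of Ref. [2] for non-positive integrands, with no restriction on the order.

## 7. APPLICATION TO EXISTING APPROXIMATIONS

The statements below concern exchange alone unless correlation is mentioned.

### 7.1. Becke-Roussel exchange

The Becke-Roussel energy density [20] is negative, so Theorem 1 applies. Let $\nabla^2\rho\to+\infty$ at fixed $\rho$, $\nabla\rho$ and $\tau$. The parameter $x$ in Eq. (A1) then diverges, and

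$$\epsilon_{\rm x}\sim-(\pi\rho_\sigma)^{1/3}\,\frac{\exp(x/3)}{x}\to-\infty .$$

Hence $e_*=-\infty$ identically. For every closed-shell atom or molecule, the Becke-Roussel energy is unbounded below, and no state is stable.

### 7.2. SCAN-L exchange

In SCAN [21], the enhancement factor is non-negative, and at fixed $s$ it is largest when the orbital indicator $\alpha$ vanishes. In SCAN-L [9], $\alpha$ is a function of $s$ and $q$. We show in Appendix A that for every $s$ it vanishes at some $q$. The envelope is therefore known exactly:

$$F_*(s)=1.174\left[1-\exp\left(-4.9479/\sqrt s\right)\right]. \tag{21}$$

This is the form that SCAN intends for one-orbital densities only. For every closed-shell atom or molecule, the basis-set limit of SCAN-L exchange, in the sense of Theorem 1(c), is the ground-state energy of the GGA (21). At $s=0$ this GGA exceeds LDA exchange by 17.4%.

Furthermore, no state with a nuclear cusp is stable. By Theorem 1(b), stability requires $\alpha=0$ everywhere. At a cusp, however, the divergence theorem shows that $\nabla^2\rho\to-\infty$ along some sequence of points, while $s$ has a finite limit. Along this sequence $\alpha$ tends to a positive constant.

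### 7.3. The uniform electron gas

Here the instability can be located explicitly. Consider any exchange functional that has the standard fourth-order expansion [22],

$$F=1+\tfrac{10}{81}s^2+\tfrac{146}{2025}q^2+\cdots,$$

where the omitted terms are of higher than second order in the amplitude of a density wave. OFR2 [10] is designed to reproduce this expansion.

In a gas of density $\bar\rho$, take $\rho=\bar\rho(1+\delta\cos kx_1)$. Transform the plane waves as in the first form of Eq. (5), with a map that changes only $x_1$ and has Jacobian $\rho/\bar\rho$. The kinetic energy density becomes

$$\tau=\frac{|\nabla\rho|^2}{8\rho}+\frac{k_F^2\rho}{10}\left[(\rho/\bar\rho)^2+2\right],$$

with $k_F$ evaluated at $\bar\rho$. Put $\eta=k/2k_F$. To order $\delta^2$, the changes per electron in the kinetic, Hartree and exchange energies are

$$k_F^2\delta^2\left(\frac{\eta^2}4+\frac3{20}\right),\qquad\frac{k_F\delta^2}{12\pi\eta^2},\qquad-\frac{k_F\delta^2}{12\pi}\left(1+\frac59\eta^2+\frac{73}{225}\eta^4\right).$$

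Their sum is

$$\frac{k_F\delta^2}{12\pi}\left[\pi k_F\left(3\eta^2+\frac95\right)+\frac1{\eta^2}-1-\frac59\eta^2-\frac{73}{225}\eta^4\right]. \tag{22}$$

This is negative whenever $\eta^2\ge\max(1,30k_F)$. Indeed, in that range $\eta^{-2}\le1$, $\frac59\eta^2>\frac95\pi k_F$ and $\frac{73}{225}\eta^2>3\pi k_F$. The uniform gas is therefore unstable at every density. For $r_s=4$, wave vectors $k\ge3.7$ a.u. are sufficient, so the effect is not confined to extremely short wavelengths.

## 8. PROSPECTS

Laplacian terms can repair the short and long-distance behavior of the potential evaluated for a given density. We have shown that, under mild sign conditions, neither they nor any higher derivatives can do more than a GGA in a state that minimizes the energy. The variational content of such a functional is its envelope, Eq. (3), which can differ greatly from what its designers intended. Smoothing the dependence on $\nabla^2\rho$ [7,12] may delay the instability, but cannot remove it while (H) holds.

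Our results have limits. They give no general rate at which the basis-set limit is approached, and we have performed no numerical calculations. Useful results obtained in a fixed basis are not contradicted, but a self-consistent solution with $e\neq e_*$ at even one point is not a local minimum in the full space. Theorem 2 covers only the Laplacian; for more general derivatives we need the pointwise condition (H).

Three routes remain open. One is to let $e$ grow convexly in the highest derivative, at the price of a positive $E_{\rm xc}$ for rapidly rippled densities. Another is to replace the derivatives by averages over a finite length, which makes the functional nonlocal. The third is to use $\tau$, which the ripples of Sec. 3 leave unchanged in the limit, and which has already been used to improve the tails of both the exchange potential and the energy per electron [23].

## APPENDIX A. FUNCTIONAL FORMS

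**Becke-Roussel exchange [20].** With $\rho_\sigma=\rho/2$,

$$\epsilon_{\rm x}=-(\pi\rho_\sigma)^{1/3}\,\frac{e^{x/3}}{x}\left(1-e^{-x}-\tfrac12xe^{-x}\right),\qquad\frac{xe^{-2x/3}}{x-2}=\frac{2\pi^{2/3}\rho_\sigma^{5/3}}{3\mathcal Q}. \tag{A1}$$

Here $x>0$, and $\mathcal Q$ is $\frac16\nabla^2\rho_\sigma$ plus a function of $\rho$, $\nabla\rho$ and $\tau$. As $\mathcal Q\to+\infty$, $x\to\infty$.

**SCAN exchange [21].** The enhancement factor is

$$F=\left\{h_1+f_{\rm x}(\alpha)(1.174-h_1)\right\}\left[1-\exp\left(-4.9479/\sqrt s\right)\right].$$

We need only that $1\le h_1(s,\alpha)<1.065$, that $f_{\rm x}(0)=1$, and that $-1.24\le f_{\rm x}(\alpha)<1$ for $\alpha>0$.

**SCAN-L indicator [8,9].** With $p=s^2$ and $F_W=5p/3$,

$$\alpha=z\,\theta_{\rm PC}(z),\qquad z=\frac{1+\frac5{27}p+\frac{20}9q+\Delta}{\sqrt{1+\Delta^2/(1+F_W)^2}}-F_W,\qquad\Delta=\frac8{81}q^2-\frac19pq+\frac8{243}p^2 .$$

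The function $\theta_{\rm PC}$ is continuous, vanishes for $z\le0$ and is positive for $z>0$. As $q\to-\infty$ with $p$ bounded, $z\to1$, so $\alpha$ has a positive limit.

It remains to find, for each $p$, a value of $q$ with $z\le0$.

For $p\le1$, take $q=-\frac12$. The numerator in $z$ is $-\frac7{81}+\frac{13}{54}p+\frac8{243}p^2\le F_W$, and the denominator is at least 1. Hence $z\le0$.

For $p\ge1$, take $q=-p$. Then $\Delta=\frac{59}{243}p^2$, and the numerator is $\Delta+1-\frac{55}{27}p$. The denominator multiplied by $F_W$ is at least

$$\frac{F_W\Delta}{1+F_W}\ge\Delta-\frac\Delta{F_W}=\Delta-\frac{59}{405}p ,$$

which exceeds the numerator. Again $z\le0$.

## REFERENCES

1. W. Kohn and L. J. Sham, Phys. Rev. **140**, A1133 (1965).
2. C. Filippi, X. Gonze and C. J. Umrigar, in *Recent Developments and Applications of Modern Density Functional Theory*, edited by J. M. Seminario (Elsevier, Amsterdam, 1996).
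3. C. Filippi, C. J. Umrigar and M. Taut, J. Chem. Phys. **100**, 1290 (1994); C. J. Umrigar and X. Gonze, Phys. Rev. A **50**, 3827 (1994).
4. E. Engel, J. A. Chevary, L. D. Macdonald and S. H. Vosko, Z. Phys. D **23**, 7 (1992).
5. M. Levy and J. P. Perdew, Phys. Rev. B **48**, 11638 (1993).
6. P. Jemmer and P. J. Knowles, Phys. Rev. A **51**, 3571 (1995).
7. A. C. Cancio, C. E. Wagner and S. A. Wood, Int. J. Quantum Chem. **112**, 3796 (2012); A. C. Cancio and C. E. Wagner, arXiv:1308.3744.
8. J. P. Perdew and L. A. Constantin, Phys. Rev. B **75**, 155109 (2007).
9. D. Mejía-Rodríguez and S. B. Trickey, Phys. Rev. A **96**, 052512 (2017).
10. A. D. Kaplan and J. P. Perdew, Phys. Rev. Mater. **6**, 083803 (2022).
11. P. Dabbaghi, J. M. García Lastra and P. de Silva, arXiv:2604.07046.
12. H. Francisco, B. Thapa, S. B. Trickey and A. C. Cancio, Phys. Rev. Mater. **10**, 043801 (2026).
13. A. Anantharaman and E. Cancès, Ann. Inst. H. Poincaré C **26**, 2425 (2009).
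14. B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed. (Springer, New York, 2008); J. M. Ball, J. C. Currie and P. J. Olver, J. Funct. Anal. **41**, 135 (1981).
15. J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).
16. G. Alberti, J. Funct. Anal. **100**, 110 (1991); for higher derivatives, G. Francos, Michigan Math. J. **61**, 507 (2012).
17. X. Blanc and E. Cancès, J. Chem. Phys. **122**, 214106 (2005).
18. V. Hellemans *et al.*, Phys. Rev. C **88**, 064323 (2013).
19. C. Lee, W. Yang and R. G. Parr, Phys. Rev. B **37**, 785 (1988); B. Miehlich, A. Savin, H. Stoll and H. Preuss, Chem. Phys. Lett. **157**, 200 (1989).
20. A. D. Becke and M. R. Roussel, Phys. Rev. A **39**, 3761 (1989).
21. J. Sun, A. Ruzsinszky and J. P. Perdew, Phys. Rev. Lett. **115**, 036402 (2015).
22. P. S. Svendsen and U. von Barth, Phys. Rev. B **54**, 17402 (1996).
23. F. Della Sala, E. Fabiano and L. A. Constantin, Phys. Rev. B **91**, 035126 (2015).
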